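# One equation for the Reshetikhin–Turaev and Hennings specializations of Lyubashenko's invariant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lyubashenko's 3-manifold invariant equals the Reshetikhin–Turaev invariant for a semisimple modular category, and the Hennings–Kauffman–Radford invariant for the modules over a modular Hopf algebra. We derive both statements from one short proposition, without computing the coend. Lifting the integral out of the coend gives a single linear equation. In the first case it says that the weights are proportional to the quantum dimensions. In the second it is the definition of a right integral.

## 1. Introduction

We prove the main theorem of Kerler's paper [Ke, Theorem 1].

**Theorem.** *Let $M$ be a closed connected oriented 3-manifold.*

**(I)** *If $\mathcal C$ is a semisimple modular category with finitely many isomorphism classes of simple objects, then $\tau_{RT}(M,\mathcal C)=\tau_L(M,\mathcal C)$.*

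**(II)** *If $A$ is a finite-dimensional modular (that is, factorizable ribbon) Hopf algebra, then $\tau_{HKR}(M,A)=\tau_L(M,A\text{-mod})$.*

As in [Ke], each invariant involves a choice of sign, and the signs are to be matched. We prove the equalities for every surgery link.

### Previous proofs

Lyubashenko stated both identifications in [L1]. Kerler's proof first computes the coend $F=\int^X X^*\otimes X$, as $\bigoplus_j j^*\otimes j$ in (I) and as the coadjoint module $A^*$ in (II). It then finds the integral of $F$ in each model. In (I) this uses the Hopf pairing, the cointegral and an $S$-matrix identity. In (II) it quotes the coadjoint invariance of the right integral, and its agreement with the categorical integral for Drinfeld doubles. Virelizier [V, §§3–4] treats the two cases, again separately, within his theory of Kirby elements.

The shortest route I know in the literature has three steps in each case:

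1. construct a model of $F$ and prove its universal property;
2. compute the product of $F$, or of the central monad, in that model;
3. match its integral with the Kirby colour or with the right integral.

See [V] and [BV2] for (I), and [BGR] and [DGGPR, §2.4, App. C] for (II). Pfeiffer [P] unifies $\tau_{RT}$ and $\tau_{HKR}$ in a different way, by reconstructing a weak Hopf algebra.

### What is new

The theorem is known, and the contribution is the proof. The two runs through steps 1–3 are replaced by the Proposition of §3 and one substitution for each case.

No model of $F$ is constructed. The proof does not use the coproduct, antipode, pairing or cointegral of $F$, or the uniqueness of its integral. Nor does it use the coadjoint action, transmutation, unimodularity, Radford's formulas or reconstruction. Modularity serves only to ensure that the invariants are defined.

Three ingredients are old, and each is proved below in the form needed.

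- The second identity in (6) is Lyubashenko's handle slide in the form used for monadic cointegrals [BV1, §6.3], [BGR].
- The comparison of coefficients in §4 is the usual argument for the regular element of a fusion ring; compare [V, §3].
- The Lemma in §5, which says that beads compute tangle morphisms, goes back to [Re] and [H]. Its verification is essentially that of [Ke, §3.4].

## 2. Definitions

Let $k$ be the ground field; in [Ke], $k=\mathbb C$. Let $\mathcal C$ be a $k$-linear abelian ribbon category of one of two kinds.

- **Case I.** Every object is a finite direct sum of members of a finite set $J\ni\mathbf 1$ of pairwise non-isomorphic simple objects, with $\operatorname{End}(j)=k$.
- **Case II.** $\mathcal C$ is the category of finite-dimensional modules over a finite-dimensional ribbon Hopf algebra $A$. We write $\Delta(a)=\sum a'\otimes a''$.

Write $c$ for the braiding, and $e_X:X^*\otimes X\to\mathbf 1$ and $b_X:\mathbf 1\to X^*\otimes X$ for the duality morphisms. The trace is $\operatorname{tr}f=e_X(\mathrm{id}\otimes f)b_X$, and the dimension is $d(X)=e_Xb_X=d(X^*)$. We suppress associators and identify $(Y\otimes X)^*=X^*\otimes Y^*$, so that

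$$
e_{Y\otimes X}=e_X(\mathrm{id}\otimes e_Y\otimes \mathrm{id}),\qquad
b_{Y\otimes X}=(\mathrm{id}\otimes b_Y\otimes \mathrm{id})\,b_X. \tag{1}
$$

Diagrams are read downwards and have the blackboard framing. Present $M$ by surgery on a framed link $\mathcal L$ with $n$ components. Open $\mathcal L$ to a tangle $T$ of $n$ arcs, the $\nu$-th joining the points $2\nu-1$ and $2\nu$ of the top line, so that adding $n$ small caps restores $\mathcal L$. Colouring the arcs by objects gives morphisms

$$
T_{X_1,\dots,X_n}:X_1^*\otimes X_1\otimes\dots\otimes X_n^*\otimes X_n\to\mathbf 1 .
$$

### The Reshetikhin–Turaev invariant [RT, T]

In Case I, choose $D$ with $D^2=\sum_{j\in J}d(j)^2$. Then

$$
\tau_{RT}(\mathcal L)=D^{-n}\sum_{j_1,\dots,j_n\in J}d(j_1)\cdots d(j_n)\;T_{j_1,\dots,j_n}(b_{j_1}\otimes\dots\otimes b_{j_n}).
$$

### The Hennings–Kauffman–Radford invariant [H, KR]

In Case II, let $R=\sum\alpha\otimes\beta$ be the $R$-matrix. Let $G$ be the balancing element, so $G$ is grouplike and $S^2(a)=GaG^{-1}$. We use the rules in the form given in [Ke, §3.3].

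Replace each crossing $c$ of $T$ by a flat crossing with beads $\alpha,\beta$ on its upper left and upper right legs. Replace each crossing $c^{-1}$ by a flat crossing with beads $S(\alpha),\beta$ on its lower left and lower right legs. Diagrams are multilinear in the beads and are simplified as follows.

- **(R1)** A bead $y$ just above a bead $x$ merges with it to give $xy$. A bead $1$ may be erased.
- **(R2)** Flat diagrams may be changed by regular isotopy away from the beads, and beads slide through flat crossings.
- **(R3)** A bead $x$ on the left leg of a minimum equals $S(x)$ on its right leg.
- **(R4)** A flat crossing of the two legs of a minimum equals a bead $G$ on its right leg.

The rules for maxima follow from these. The result is a sum of diagrams, each consisting of $n$ disjoint cups with beads $a_1,\dots,a_n$ on their right legs. Put $B_T=\sum a_1\otimes\dots\otimes a_n$. Then

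$$
\tau_{HKR}(\mathcal L)=\lambda^{\otimes n}(B_T),
$$

where $\lambda\in A^*$ is a non-zero right integral: $\sum\lambda(a')a''=\lambda(a)1$. The right integrals on a finite-dimensional Hopf algebra form a one-dimensional space [LS].

### The Lyubashenko invariant [L1, L2]

A family $\xi_X:X^*\otimes X\to Z$ is *dinatural* if $\xi_Y(\mathrm{id}\otimes f)=\xi_X(f^*\otimes \mathrm{id})$ for every morphism $f:X\to Y$ of $\mathcal C$. The coend is the universal dinatural family $i_X:X^*\otimes X\to F$ in $\mathcal C$. Its product $m:F\otimes F\to F$ is defined by

$$
m(i_X\otimes i_Y)=i_{Y\otimes X}\,(\mathrm{id}_{X^*}\otimes c_{X,\,Y^*\otimes Y}). \tag{2}
$$

Its counit is defined by $\varepsilon\, i_X=e_X$. An integral $\Lambda:\mathbf 1\to F$ satisfies $m(\mathrm{id}\otimes\Lambda)=\Lambda\varepsilon$, that is,

$$
m(i_X\otimes\Lambda)=\Lambda\, e_X. \tag{3}
$$

The invariant is

$$
\tau_L(\mathcal L)=\phi_T\,\Lambda^{\otimes n},
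$$

where $\phi_T:F^{\otimes n}\to\mathbf 1$ is defined by $\phi_T(i_{X_1}\otimes\dots\otimes i_{X_n})=T_{X_1,\dots,X_n}$.

### Normalization

The theorem compares invariants that have already been constructed, and, like [Ke], we take their existence as given. For modular data, the cited constructions provide $F$ and $\Lambda$, and show that $D\ne0$. With $\Lambda$ and $\lambda$ suitably scaled, each of the three numbers depends only on $M$ and the signature of $\mathcal L$.

The $0$-framed Hopf link $H$ and the empty link both present $S^3$ with signature $0$. Thus each invariant satisfies $\tau(H)=1$. This fixes the scale of $\Lambda$ and $\lambda$ up to sign, just as $D$ is fixed up to sign.

## 3. The common argument

In Case I, a **map** means a morphism of $\mathcal C$. In Case II, it means any linear map of finite-dimensional vector spaces. Maps can be composed and tensored, and every morphism of $\mathcal C$ is a map. Naturality and dinaturality always refer to the morphisms of $\mathcal C$. In both cases:

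- **(P1)** In the category of maps, objects have finite length and epimorphisms split.
- **(P2)** Every dinatural family of maps $X^*\otimes X\to Z$ factors through a unique map $F\to Z$.

Property (P1) is clear, and in Case I property (P2) is the definition of $F$. In Case II, let $A$ act on $\operatorname{Hom}_k(A,Z)$ by right translation. Linear maps $f:W\to Z$ correspond bijectively, and naturally in the module $W$, to module morphisms

$$
W\to\operatorname{Hom}_k(A,Z),\qquad w\mapsto\bigl(a\mapsto f(aw)\bigr).
$$

So (P2) again follows from the definition of $F$.

A **lift** of $\Lambda$ is a finite family of objects $Y_r$ and maps $y_r:\mathbf 1\to Y_r^*\otimes Y_r$ with

$$
\Lambda=\sum_r i_{Y_r}y_r .
$$

For a natural family of maps $a=(a_X:X\to X)$, put $e^a_X=e_X(\mathrm{id}\otimes a_X)$. Given a lift, define the scalar $\mu(a)=\sum_r e^a_{Y_r}\,y_r$.

**Proposition.** *The integral $\Lambda$ has a lift. For every lift,*

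$$
\tau_L(\mathcal L)=\sum_{r_1,\dots,r_n}T_{Y_{r_1},\dots,Y_{r_n}}(y_{r_1}\otimes\dots\otimes y_{r_n}), \tag{4}
$$

*and for every natural family of maps $a$ and every object $X$,*

$$
\boxed{\;\sum_r e^a_{Y_r\otimes X}\,(\mathrm{id}_{X^*}\otimes y_r\otimes \mathrm{id}_X)=\mu(a)\,e_X .\;} \tag{5}
$$

*Proof.* Choose finitely many $Y_r$ so that the image of the map $(i_{Y_r}):\bigoplus_rY_r^*\otimes Y_r\to F$ has maximal length. This image contains the image of every $i_X$, so the quotient map by it is zero, by the uniqueness in (P2). Hence $(i_{Y_r})$ is an epimorphism, and by (P1) it has a section. Composing this section with $\Lambda$ gives a lift.

Substituting any lift into $\phi_T\Lambda^{\otimes n}$ gives (4).

For (5), put

$$
N=m\,(i_X\otimes \mathrm{id}_F)(\mathrm{id}_{X^*}\otimes c_{X,F}^{-1}):\;X^*\otimes F\otimes X\to F .
$$

Both $i_Y$ and $\Lambda$ are morphisms of $\mathcal C$, so they pass through the braiding. Since $c_{X,\mathbf 1}=\mathrm{id}$, equations (2) and (3) give

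$$
N(\mathrm{id}\otimes i_Y\otimes \mathrm{id})=i_{Y\otimes X},\qquad
N(\mathrm{id}\otimes\Lambda\otimes \mathrm{id})=\Lambda e_X. \tag{6}
$$

Substitute the lift into the left side of the second identity and use the first:

$$
\sum_r i_{Y_r\otimes X}(\mathrm{id}\otimes y_r\otimes \mathrm{id})=\Lambda e_X. \tag{7}
$$

The family $e^a_X$ is dinatural, because $e_X$ is dinatural and $a$ is natural. By (P2) there is a map $\hat a:F\to\mathbf 1$ with $\hat a\,i_Y=e^a_Y$ for all $Y$. Then $\hat a\Lambda=\mu(a)$, and applying $\hat a$ to (7) gives (5). ∎

Neither (4) nor (5) involves the coend. It remains to read them in the two cases.

## 4. Case I

Any object $Y$ has a decomposition $\mathrm{id}_Y=\sum_s u_sv_s$, with $v_s:Y\to j_s$, $u_s:j_s\to Y$ and $j_s\in J$. Dinaturality gives $i_Y=\sum_s i_{j_s}(u_s^*\otimes v_s)$. Hence there is a lift whose objects lie in $J$. The space $\operatorname{Hom}(\mathbf 1,j^*\otimes j)\cong\operatorname{End}(j)$ is spanned by $b_j$. After collecting terms, the lift therefore has the form

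$$
y_j=w_jb_j\qquad(j\in J,\ w_j\in k).
$$

Let $a_X$ be the projection of $X$ onto its $\mathbf 1$-isotypic part. It is natural, and $\operatorname{tr}a_X=\dim\operatorname{Hom}(\mathbf 1,X)$. In particular, $\mu(a)=w_{\mathbf 1}$. Compose (5) with $b_X$ and use (1):

$$
\sum_{j\in J} w_j\dim\operatorname{Hom}(\mathbf 1,j\otimes X)=w_{\mathbf 1}\,d(X).
$$

Take $X=h^*$ with $h\in J$. Since $\operatorname{Hom}(\mathbf 1,j\otimes h^*)\cong\operatorname{Hom}(h,j)$, this says $w_h=w_{\mathbf 1}d(h)$. Thus (4) becomes

$$
\tau_L(\mathcal L)=t^{\,n}\,\tau_{RT}(\mathcal L),\qquad t=w_{\mathbf 1}D. \tag{8}
$$

## 5. Case II

The action of an element $a\in A$ is a natural family of maps, so any lift defines a linear form $\mu$ on $A$. By (1),

$$
e^a_{Y\otimes X}=\sum e^{a''}_X(\mathrm{id}\otimes e^{a'}_Y\otimes\mathrm{id}).
$$

So (5) reads $\sum\mu(a')\,e^{a''}_X=\mu(a)\,e_X$. Take $X=A$ and evaluate on $f\otimes1$ for all $f\in A^*$. This gives

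$$
\sum\mu(a')a''=\mu(a)1 .
$$

Hence $\mu$ is a right integral, and $\mu=t\lambda$ for some $t\in k$.

**Lemma.** *If $B_T=\sum a_1\otimes\dots\otimes a_n$, then $T_{X_1,\dots,X_n}=\sum e^{a_1}_{X_1}\otimes\dots\otimes e^{a_n}_{X_n}$.*

*Proof.* Read a coloured flat diagram with beads as a linear map. Beads act on the module $X$ or $X^*$ carried by the strand, flat crossings are flips of tensor factors, and extrema are the duality morphisms of $\mathcal C$.

Since $c=\mathrm{flip}\circ R$ and $R^{-1}=\sum S(\alpha)\otimes\beta$, the initial diagram gives the left side. The final diagram gives the right side. It remains to see that the rules preserve the linear map.

Rule (R1) is the module axiom. Rule (R2) follows from the zigzag identities and the fact that the flip is a symmetry on vector spaces.

A minimum is either $e(f\otimes v)=f(v)$ or $\tilde e(v\otimes f)=f(Gv)$, and $A$ acts on $X^*$ by $(xf)(v)=f(S(x)v)$. For the two orientations, (R3) is

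$$
e(xf\otimes v)=e(f\otimes S(x)v),\qquad
\tilde e(xv\otimes f)=f(S^2(x)Gv)=\tilde e(v\otimes S(x)f),
$$

and (R4) is

$$
\tilde e(v\otimes f)=e(f\otimes Gv),\qquad
e(f\otimes v)=f(S(G)Gv)=\tilde e(v\otimes Gf).
$$

These hold because $Gx=S^2(x)G$ and $S(G)G=1$. ∎

Inserting the Lemma into (4) gives

$$
\tau_L(\mathcal L)=\sum\mu(a_1)\cdots\mu(a_n)=t^{\,n}\,\tau_{HKR}(\mathcal L). \tag{9}
$$

## 6. End of the proof

In (8) and (9) the scalar $t$ does not depend on $\mathcal L$. Taking $\mathcal L=H$ gives $t^2=1$. Replacing $\Lambda$ by $-\Lambda$ changes the sign of $t$, so we match the signs by arranging $t=1$.

Then, for every framed link, $\tau_L(\mathcal L)=\tau_{RT}(\mathcal L)$ in Case I and $\tau_L(\mathcal L)=\tau_{HKR}(\mathcal L)$ in Case II. The factor that removes the dependence on the signature is a power of the value of the $+1$-framed unknot, so it also agrees on both sides. This proves the Theorem. ∎

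**Remark.** Equations (8) and (9) were proved over any field and for any $\Lambda$ satisfying (3), with no assumption of modularity. If the factor $D^{-n}$ is omitted from $\tau_{RT}$, then (8) holds with $t=w_{\mathbf 1}$, even when $\sum_j d(j)^2=0$. So the same argument covers the non-modular versions of the invariants whenever such a $\Lambda$ is given.
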